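\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\om{\omega}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\fd{\longrightarrow}

\begin{document}

\title[Cohomology classes with estimates beyond bidegree $(n,q)$]{Cohomology classes with estimates beyond bidegree $(n,q)$: the exact range of the $L^2$ hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the bidegrees $(p,q)$ in which the hard Lefschetz theorem with values in a semipositive line bundle holds for the $L^2$ cohomology of complete K\"ahler $n$-folds. It holds with a universal estimate exactly when $\max(p,q)=n$, and in a qualitative dual form exactly when $\max(p,q)\geq n-1$. In all other bidegrees it fails on a quasi-projective manifold, for a pseudoeffective line bundle with zero Lelong numbers.
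\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\om)$ be a complete K\"ahler manifold of dimension $n$, and let $L$ be a Hermitian line bundle on $X$ whose curvature form $\theta=i\Theta(L)$ satisfies
\begin{equation}\label{curv}
0\leq\theta\leq C_0\,\om
\end{equation}
for some constant $C_0$. Fix $p,q\leq n$ with $r:=p+q-n\geq1$.

\medskip

\noindent{\bf Problem.} {\it Given a $D''$-closed $L^2$ form $f$ of bidegree $(p,q)$ with values in $L$, is there a $D''$-closed form $F$ such that $f-\om^r\wedge F$ is a limit of exact forms and $\|F\|\leq C\|f\|$, with $C$ depending only on $n$?}

\medskip

This is a problem of extension of cohomology classes. Suppose that $X$ is compact, $r=1$, and $\om$ represents the class of a smooth hypersurface $Y$. Multiplication by $\om$ is then restriction to $Y$ followed by the Gysin map. A positive answer therefore extends the classes of middle degree from $Y$ to $X$, up to classes killed by the Gysin map.

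For $p=n$ the extension theory is well developed. V.~Koziarz~\cite{Ko} proved a version of the Ohsawa--Takegoshi theorem~\cite{OT} for classes of bidegree $(n,q)$. It was improved by B.~Berndtsson~\cite{Be}, a general qualitative theorem was obtained by J.~Cao, J.-P.~Demailly and S.~Matsumura~\cite{CDM}, and the optimal estimate is due to C.~Qing, X.~Zhou and L.~Zhu~\cite{QZZ}. In that bidegree the problem above has a positive answer too. This is the hard Lefschetz theorem of I.~Enoki, K.~Takegoshi and C.~Mourougane~\cite{En,Ta,Mo}. Demailly, T.~Peternell and M.~Schneider~\cite{DPS} extended it to pseudoeffective line bundles by working with complete metrics on Zariski open sets; see \cite{Wu,Wa1} for refinements.

All these results depend on the sign of the curvature term in the Bochner--Kodaira--Nakano identity. When $p,q<n$ this term has no sign in general. The extension theorem of G.~Huang~\cite{Hu} for $(p,q)$-forms replaces it by an assumption involving the curvature of $\om$. Vanishing theorems are known to fail in these bidegrees under weak positivity, by Ramanujam's example (see~\cite{Wa2}). The Lefschetz property looks more robust. It holds in every bidegree when $\theta=0$, by Hodge theory, and when $\theta=\om$, by the Akizuki--Nakano theorem~\cite{AN}. We shall see that the estimate nevertheless fails as soon as $p,q<n$. So we also study a qualitative question, stated in dual form because $D''$ need not have closed range.

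\medskip

\noindent{\bf Qualitative problem.} {\it Let $u$ be a $D''$-closed $L^2$ form of bidegree $(n-p,n-q)$ with values in $L^{-1}$, and assume that $\om^r\wedge u=D''v$ for some $L^2$ form $v$. Is $u$ a limit of exact forms?}

\medskip

When $X$ is compact, Serre duality shows that this amounts to the surjectivity of
\begin{equation}\label{lef}
\om^r\wedge\,\cdot\;:H^{p-r,q-r}(X,L)\fd H^{p,q}(X,L).
\end{equation}
We answer both questions in all bidegrees. Part (a) below is the main result.

\begin{theo}\label{main}
Let $p,q\leq n$ be integers with $r=p+q-n\geq1$.
\begin{enumerate}[{\rm (a)}]
\item Assume that $\max(p,q)\leq n-2$. There are a projective $n$-fold $\overline X$ and a line bundle $L$ on $\overline X$, carrying a singular metric with positive curvature current and zero Lelong numbers, with the following property. The metric is smooth on a holomorphically convex Zariski open set $X$, which has a complete K\"ahler metric $\om$ of finite volume satisfying \eqref{curv}, and on $X$ there are smooth $L^2$ forms $f,u,v$ such that
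\begin{equation}\label{counter}
D''f=0,\qquad D''u=0,\qquad \om\wedge u=D''v,\qquad \int_Xu\wedge f\neq0.
\end{equation}
Here $f$ is $L$-valued of bidegree $(p,q)$, and $u,v$ are $L^{-1}$-valued.

\item Assume that $\max(p,q)\geq n-1$. Then the qualitative problem has a positive answer for every complete $(X,\om)$ and every $L$ satisfying \eqref{curv}.

\item Assume that $\max(p,q)\leq n-1$. There are a projective $n$-fold $X$, a line bundle $L$ with a smooth semipositive metric, and a K\"ahler class with the following property. For every $C>0$, one can find a K\"ahler form $\om$ in this class and a $D''$-closed $L$-valued $(p,q)$-form $f$ such that $\|F\|>C\|f\|$ whenever $D''F=0$ and $[\om^r\wedge F]=[f]$.
\end{enumerate}
\end{theo}

Together with the classical case, recalled in Lemma~\ref{harm}, this shows that the first problem always has a positive answer if and only if $\max(p,q)=n$, and the second if and only if $\max(p,q)\geq n-1$.

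Norms of bundle-valued forms include the metric of the bundle. On a noncompact manifold, ``exact'' means $D''$ of an $L^2$ form, and limits are taken in $L^2$.

\bigskip

The manifold in (a) is a family of products of $m\geq3$ elliptic curves over the complement of an arrangement of lines in $\C^2$. The $m$ factors degenerate along $m$ lines through the origin. The forms in \eqref{counter} are explicit, and the equations on $u$ and $v$ come from Arnold's relation~\cite{Ar} between the logarithmic differentials of three concurrent lines. As in S.~Zucker's work~\cite{Zu}, the $L^2$ conditions near the degenerate fibers are governed by powers of logarithms. We give $L$ a weight $(-\log|t|)^c$ along each line. Our estimates put $v$ in $L^2$ when $mc>1$, and $f$ in $L^2$ when $mc<2$, so both conditions can be met.

For (b), we move the K\"ahler metric along the ray $\om+s\theta$. This does not change the Lefschetz map in cohomology, and we show that the least norm of $v$ decreases at a rate controlled by $u$. The resulting inequality (Proposition~\ref{mono}) is valid in all bidegrees. The pairs $(u,v)$ are the cocycles of the cone of the Lefschetz map, whose de Rham analogue is studied in~\cite{TTY}. Part (c) is a gluing construction on $\PP^1\times\PP^2$.

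\bigskip

Part (b) gives the following extension statement. For its last sentence, one writes the Gysin image of the given class as $c_1(Y)\cup[F]$ and subtracts $[F_{|Y}]$.

\begin{coro}
Let $L$ be a semipositive line bundle on a compact K\"ahler $n$-fold $X$. Then \eqref{lef} is onto when $\max(p,q)\geq n-1$, hence in all bidegrees if $n\leq4$. If $Y\subset X$ is a smooth ample hypersurface, $p'+q'=n-1$ and $\min(p',q')\leq1$, then every class in $H^{p',q'}(Y,L)$ is the sum of a class which extends to $X$ and a class killed by the Gysin map.
\end{coro}

In (a), the form $u$ is killed by the first power of $\om$, however large $r$ is. So the theorem cannot be saved by staying far from the middle degree.

\begin{coro}
For every $n\geq5$ there are a complete K\"ahler $n$-fold and a line bundle satisfying \eqref{curv} such that $\om\wedge\cdot:H^{2,2}_{(2)}(X,L^{-1})\to H^{3,3}_{(2)}(X,L^{-1})$ is not injective, in reduced as well as in unreduced $L^2$ cohomology.
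\end{coro}

One case remains open. We do not know whether \eqref{lef} is always onto when $X$ is compact, the metric of $L$ is smooth and $p,q\leq n-2$. Part (a) concerns the $L^2$ cohomology of $X$, not the sheaf cohomology of $\overline X$. It shows that a proof in the compact case would have to use more than completeness and \eqref{curv}, which suffice in bidegree $(n,q)$.

\section{Preliminary material}

In this section $(X,\om)$ is complete and $L$ satisfies \eqref{curv}. We write $D=D'+D''$ for the Chern connection of $L$ or $L^{-1}$, and $\delta',\delta'',\Lambda$ for the adjoints of $D'$, $D''$ and $\om\wedge\cdot$. Inside commutators, a form stands for exterior multiplication by that form. We set $A=[\Lambda,\theta]$. The next proposition collects standard facts from \cite[Chapters VI--VIII]{De}.

\begin{prop}\label{std}
\begin{enumerate}[{\rm (a)}]
\item We have
$$[\delta'',\om]=iD',\quad[\delta',\om]=-iD'',\quad[\Lambda,D'']=-i\delta',\quad[\Lambda,D']=i\delta''.$$
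On $L^{-1}$-valued forms, $D'D''+D''D'=i\theta$.
\item Let $w$ be a form with values in $L^{\pm1}$. If $w$, $D''w$ and $\delta''w$ are $L^2$, then so are $D'w$ and $\delta'w$, and
$$\|D''w\|^2+\|\delta''w\|^2=\|D'w\|^2+\|\delta'w\|^2\mp\la Aw,w\ra.$$
\item Integration by parts for $D'$ or $D''$ has no boundary term when the two forms and the two derivatives involved are $L^2$. In particular, a $D''$-closed $L^{-1}$-valued $L^2$ form $u$ is a limit of exact forms if and only if $\int_Xu\wedge f=0$ for all $D''$-closed $L$-valued $L^2$ forms $f$ of the complementary bidegree.
\end{enumerate}
\end{prop}

We also use the pointwise Lefschetz decomposition. Multiplication by $\om^r$ is an isomorphism from degree $n-r$ to degree $n+r$, and its inverse is a noncommutative polynomial in $\om$ and $\Lambda$ with constant coefficients. A form $w$ of degree $n-r$ is primitive, that is $\Lambda w=0$, if and only if $\om^{r+1}\wedge w=0$. In that case
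\begin{equation}\label{sl2}
\Lambda(\om^j\wedge w)=j(r-j+1)\,\om^{j-1}\wedge w.
\end{equation}
In degree $n+r-1$, the orthogonal complement of the multiples of $\om^r$ is the kernel of $\om\wedge\cdot$.

\begin{lemma}\label{harm}
Let $f$ be an $L^2$ harmonic $(p,q)$-form with values in $L$, and write $f=\om^r\wedge F$. Then $\|F\|\leq C\|f\|$ with $C$ depending only on $n$, and $D''F\in L^2$. If $\max(p,q)=n$, then $D''F=0$.
\end{lemma}

\begin{proof}
The form $F$ is obtained from $f$ by a universal polynomial in $\om$ and $\Lambda$. By Proposition~\ref{std}(a), the span of $D''$ and $\delta'$ is stable under commutation with $\om$ and $\Lambda$. Since $D''f=0$, it follows that $D''F$ is obtained from $\delta'f$ by another such polynomial, and $\delta'f\in L^2$ by Proposition~\ref{std}(b). If $p=n$ or $q=n$, then $A\leq0$, so $\delta'f=0$.
\end{proof}

For $s\geq0$, put $\om_s=\om+s\theta$. This metric is quasi-isometric to $\om$ and satisfies \eqref{curv} with the same $C_0$. A subscript $s$ refers to $\om_s$.

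\begin{lemma}\label{var}
For every $L^2$ form $w$ we have $\frac{d}{ds}\|w\|_s^2=\la A_sw,w\ra_s$. If $f$ has bidegree $(p,q)$, then
$$\|f\|_s^2\leq(1+C_0s)^{n-\max(p,q)}\|f\|^2.$$
\end{lemma}

\begin{proof}
At a given point, write $\om=i\sum e_j\wedge\bar e_j$ and $\theta=i\sum\theta_je_j\wedge\bar e_j$. Then
$$|e_J\wedge\bar e_K|_s^2\,dV_s=\prod_{j\notin J\cup K}(1+s\theta_j)\prod_{j\in J\cap K}(1+s\theta_j)^{-1}\,dV.$$
The logarithmic derivative of this factor is the eigenvalue of $A_s$ on $e_J\wedge\bar e_K$. The first product has at most $n-\max(|J|,|K|)$ terms.
\end{proof}

\section{Proof of the theorem}

Sections~\ref{sec:mfd} to~\ref{sec:end} prove (a). We first treat the case $p=q=n-2$, and we put
$$m=n-2\geq3,\qquad c=\frac{3}{2m}.$$

\subsection{Construction of the manifold}\label{sec:mfd}

Let $M\to B$ be the universal elliptic curve over the modular curve of $\Gamma_1(5)$. Thus $M$ is the quotient of $\{(\tau,\nu)\in\C^2,\ {\rm Im}\,\tau>0\}$ by $\Gamma_1(5)\ltimes\Z^2$, and $B$ is $\PP^1$ minus four cusps. Set
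$$z=e^{2\pi i\tau},\qquad w=e^{2\pi i\nu},\qquad y=-\log|z|,\qquad x=-\log|w|,\qquad\xi=\frac xy,$$
$$\zeta=\frac{dw}{w}-\xi\,\frac{dz}{z},\qquad\e=d''\xi=-\frac{\bar\zeta}{2y}.$$
Note that $d''\zeta=-\e\wedge dz/z$. The forms
$$\varpi=i\,d'd''\Bigl(\frac{x^2}{y}\Bigr)=\frac{i}{2y}\,\zeta\wedge\bar\zeta=i\,\e\wedge\zeta,\qquad\beta=\frac{i\,dz\wedge d\bar z}{|z|^2y^2}$$
are invariant under ${\rm SL}_2(\R)\ltimes\R^2$, so they descend to $M$. The first is the classical semi-flat form (see~\cite{Mk}) and the second is a hyperbolic metric on $B$. The fibers of $M\to B$ are compact, so $\varpi+\beta$ is a complete K\"ahler metric on $M$. For this metric, $|\zeta|^2=2y$ and $|\e|^2=1/(2y)$.

The cusp $\tau=i\infty$ has width one. Hence $z$ is a coordinate on its neighbourhood $\{y>2\pi\}\subset B$, over which $M$ is the Tate family $\C^*/z^\Z$. Under $w\mapsto zw$ the function $\xi$ increases by $1$. Therefore $\zeta$, $\e$ and $e^{2\pi i\xi}$ are well defined on this part of $M$. From now on, $y,\xi,\zeta,\e$ are used only there.

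Choose a coordinate $t$ on $\PP^1$ which vanishes at this cusp and has its pole at another cusp, and set $\eta=dt/t$. Write $dz/z=\kappa\,\eta$, so that $\kappa\to1$ at $t=0$. Fix $R>2\pi$ so large that, on $\{y\geq R\}$,
\begin{equation}\label{R}
|\kappa-1|<\tfrac12\qquad\text{and}\qquad\tfrac12y\leq-\log|t|\leq2y.
\end{equation}

Let $H\simeq{\mathcal O}_{\PP^1}(2)$ be the bundle of $1$-forms with logarithmic poles at the four cusps. The metric $\beta$ induces on $H_{|B}=K_B$ a metric $h_\beta$ whose curvature is a positive multiple of $\beta$. Let $h_0$ be a smooth metric on $H$ with positive curvature, and set $h=h_\beta^{c/2}h_0^{1-c/2}$. On $B$, the curvature of $h$ lies between $0$ and a multiple of $\beta$. In a local coordinate $t'$ centered at a cusp, the weight of $h$ is $-c\log(-\log|t'|)+O(1)$. This weight extends subharmonically across the cusp, and all its pull-backs by nonconstant holomorphic maps have zero Lelong numbers. On $\{y\geq R\}$ we trivialize $H$ by $\eta$. In this frame $h$ is comparable to $y^c$.

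Now consider
$$S=B^m\cap\{(t_1,\dots,t_m)=(a+b,a+2b,\dots,a+mb),\ (a,b)\in\C^2\}.$$
This is a smooth affine surface, closed in $B^m$. Let $X\subset M^m$ be its preimage. It has dimension $m+2=n$ and is proper over $S$, hence holomorphically convex. An index $j$ will denote pull-back from the $j$-th factor. We set
$$\om=\sum_{j=1}^m(\varpi_j+\beta_j),\qquad L=H_1\otimes\dots\otimes H_m,$$
with the product metric on $L$. Then $\om$ is complete and \eqref{curv} holds. For $\overline X$ we take a smooth projective compactification of $X$ on which the $t_j$ extend to morphisms to $\PP^1$. The bundle $L$ and its metric extend to $\overline X$ by pull-back, with the properties stated in (a).

The map $X\to S$ is a Riemannian submersion for the metric $\sum\beta_j$ on $S$, and its fibers have constant volume. The volume form of $S$ is $\sum_{j<k}\beta_j\wedge\beta_k$. Each pair $(t_j,t_k)$ is injective on $S$, so $X$ has finite volume.

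Finally, for distinct $j,k,l$, both $t_j/t_l$ and $t_k/t_l$ are functions of $a/b$. Hence $(\eta_j-\eta_l)\wedge(\eta_k-\eta_l)=0$, which is Arnold's relation
\begin{equation}\label{arnold}
\eta_l\wedge\eta_k-\eta_l\wedge\eta_j=\eta_j\wedge\eta_k.
\end{equation}

\subsection{Construction of $u$ and $v$}

Let $\psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R]$ and to $1$ on $[R+1,+\infty)$. We define on $M$, extending by zero,
$$E=\psi(y)\,e^{2\pi i\xi},\qquad\mu=e^{2\pi i\xi}\,d''\bigl(\psi(y)\bigr),\qquad\sigma=\eta\wedge d''E.$$
The form $\mu$ has compact support. We have $d''E=2\pi iE\e+\mu$ and $d''\mu=2\pi i\,\e\wedge\mu$. Since $\varpi=i\e\wedge\zeta$, this gives
\begin{equation}\label{one}
2\pi E\,\varpi=(d''E-\mu)\wedge\zeta,\qquad2\pi\,\varpi\wedge\sigma=d''\mu\wedge\zeta\wedge\eta.
\end{equation}

On $X$, let $E^{jk}$ (resp.\ $E^{jkl}$) be the product of the functions $E_1,\dots,E_m$ with the indices $j,k$ (resp.\ $j,k,l$) omitted. Define
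$$u=\sum_{j<k}E^{jk}\,\sigma_j\wedge\sigma_k,$$
and, for each $l$,
$$u_l=\sum_{\substack{j<k\\ j,k\neq l}}E^{jkl}\,\sigma_j\wedge\sigma_k,\qquad g_l=\sum_{k\neq l}E^{kl}\,\sigma_k.$$
Then $u$ has bidegree $(2,2)$, and
\begin{equation}\label{split}
u=E_l\,u_l+\sigma_l\wedge g_l.
\end{equation}

\begin{lemma}\label{uv}
We have $d''u=0$ and $\om\wedge u=d''v$, where
$$v=\frac1{2\pi}\sum_{l=1}^m\bigl(E_l\,\zeta_l\wedge u_l+\mu_l\wedge\zeta_l\wedge\eta_l\wedge g_l\bigr).$$
\end{lemma}

\begin{proof}
The forms $\eta_l$ and $\sigma_k$ are $d''$-closed. Therefore
\begin{align*}
d''(\eta_l\wedge g_l)&=\sum_{\substack{j\neq k\\ j,k\neq l}}E^{jkl}\,\eta_l\wedge\eta_k\wedge d''E_j\wedge d''E_k\\
&=\sum_{\substack{j<k\\ j,k\neq l}}E^{jkl}\,(\eta_l\wedge\eta_k-\eta_l\wedge\eta_j)\wedge d''E_j\wedge d''E_k.
\end{align*}
By \eqref{arnold} and the equality $\sigma_j\wedge\sigma_k=-\eta_j\wedge\eta_k\wedge d''E_j\wedge d''E_k$, we obtain
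\begin{equation}\label{key}
d''(\eta_l\wedge g_l)=-u_l.
\end{equation}
Thus $d''u_l=0$. Moreover \eqref{split} now reads $u=-d''(E_l\,\eta_l\wedge g_l)$, so $d''u=0$.

Each of $u$, $u_l$ and $\eta_l\wedge g_l$ is divisible by $da\wedge db$. These forms are therefore killed by the $(1,0)$-forms coming from $S$, and in particular by $\beta_l$ and by $d''\zeta_l$. Hence $\om\wedge u=\sum_l\varpi_l\wedge u$. By \eqref{split}, \eqref{one} and \eqref{key},
\begin{align*}
2\pi\,\varpi_l\wedge u&=d''E_l\wedge\zeta_l\wedge u_l-\mu_l\wedge\zeta_l\wedge u_l+d''\mu_l\wedge\zeta_l\wedge\eta_l\wedge g_l\\
&=d''(E_l\,\zeta_l\wedge u_l)+d''(\mu_l\wedge\zeta_l\wedge\eta_l\wedge g_l).\qedhere
\end{align*}
\end{proof}

\subsection{Construction of $f$}

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R+2]$ and to $1$ on $[R+3,+\infty)$, with $\chi'>0$ in between. We regard $\chi$ and $\chi'$ as functions of $y$. Put $\zeta'=\zeta+\frac{i}{2\pi}\frac{dz}{z}$. The correction term cancels $d''\zeta$:
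$$d''(e^{-2\pi i\xi}\zeta')=e^{-2\pi i\xi}\Bigl(-2\pi i\,\e\wedge\zeta+\e\wedge\frac{dz}z-\e\wedge\frac{dz}z\Bigr)=-2\pi\,e^{-2\pi i\xi}\,\varpi.$$
Consequently
$$\gamma:=d''(\chi\,e^{-2\pi i\xi}\zeta')=e^{-2\pi i\xi}\,(d''\chi\wedge\zeta'-2\pi\chi\,\varpi)$$
is a $d''$-closed $(1,1)$-form on $M$. It is bounded, because $d''\chi$ has compact support. We set
$$f=\gamma_1\wedge\dots\wedge\gamma_m.$$
This is a bounded $d''$-closed form of bidegree $(n-2,n-2)$ on $X$.

\begin{lemma}\label{pair}
The form $u\wedge f$ is integrable, and $\int_Xu\wedge f\neq0$.
\end{lemma}

\begin{proof}
On the support of $\gamma$ we have $E=e^{2\pi i\xi}$ and $\sigma=2\pi iE\,\eta\wedge\e$. Also $d''\chi=-\frac12\chi'\bar\kappa\,\bar\eta$. Since $\e\wedge\varpi=0$ and $\eta\wedge dz=0$, we get
$$\sigma\wedge\gamma=2\pi i\,\eta\wedge\e\wedge d''\chi\wedge\zeta=\pi\chi'\bar\kappa\;\eta\wedge\bar\eta\wedge\varpi.$$
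Let $\lambda_{jk}=i\eta_j\wedge\bar\eta_j\wedge i\eta_k\wedge\bar\eta_k$. This is a positive volume form on $S$, so it kills every $d''\chi_l$. It follows that
$$u\wedge f=-\pi^2(-2\pi)^{m-2}\sum_{j<k}\bar\kappa_j\bar\kappa_k\,\chi'_j\chi'_k\Bigl(\prod_{l\neq j,k}\chi_l\Bigr)\lambda_{jk}\wedge\varpi_1\wedge\dots\wedge\varpi_m.$$
Each term is integrable, since $\chi'_j\chi'_k$ confines $(t_j,t_k)$ to a product of compact annuli. By \eqref{R}, $\bar\kappa_j\bar\kappa_k$ has positive real part. The cut-off factors are nonnegative, and they are positive near the points of $S$ where $b=0$ and $R+2<y_1<R+3$. So the integral has nonzero real part.
\end{proof}

\subsection{The $L^2$ conditions}

The forms $u$, $v$ and $f$ are supported over $S_R=S\cap\{y_1\geq R,\dots,y_m\geq R\}$. We have trivialized $L$ there, with a metric comparable to $(y_1\cdots y_m)^c$. Through this holomorphic frame we regard $f$ as $L$-valued and $u,v$ as $L^{-1}$-valued.

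\begin{lemma}\label{int}
Let $j\neq k$, and let $\alpha_1,\dots,\alpha_m$ be real numbers with $\alpha_j<-1$, $\alpha_k<-1$ and $\alpha:=\sum_l\alpha_l<-2$. Then
$$\int_{S_R}y_1^{\alpha_1}\cdots y_m^{\alpha_m}\,\lambda_{jk}<+\infty.$$
\end{lemma}

\begin{proof}
By \eqref{R} we may replace $y_l$ by $Y_l=-\log|t_l|$, which is larger than $1$. In the coordinates $(t_j,t_k)$, the measure $\lambda_{jk}$ is $4\,dY_j\,dY_k\,d\arg t_j\,d\arg t_k$. By symmetry it is enough to treat the region $Y_j\leq Y_k$.

For $l\neq j,k$ we have $t_l=c_lt_j+c_l't_k$ with nonzero constants $c_l,c'_l$. Thus $Y_l=Y_j+\varrho_l$, where
$$\varrho_l=-\log|c_l+c'_l\,t_k/t_j|.$$
Since $|t_k/t_j|\leq1$, the function $\varrho_l$ is bounded below. Every positive power of $|\varrho_l|$ has uniformly bounded mean over the circles $|t_k/t_j|={\rm const}\leq1$. As $Y_j,Y_l>1$, we have
$$C^{-1}Y_j\leq Y_l\leq(1+|\varrho_l|)\,Y_j.$$
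We integrate over the two arguments, using H\"older's inequality. What remains is at most a constant times
$$\int_1^\infty Y_j^{\alpha-\alpha_k}\int_{Y_j}^\infty Y_k^{\alpha_k}\,dY_k\,dY_j=\frac1{|\alpha_k+1|}\int_1^\infty Y_j^{\alpha+1}\,dY_j<+\infty.\qedhere$$
\end{proof}

\begin{lemma}\label{L2}
The forms $u$, $v$ and $f$ are square integrable.
\end{lemma}

\begin{proof}
The product of $|\eta_j\wedge\eta_k|^2$ with the volume form of $S$ is $\lambda_{jk}$. We also have $|E_j|\leq1$, $|d''E_j|^2\leq C/y_j$ and $|\zeta_l|^2=2y_l$. Since $\mu$ has compact support in $M$, we have $|\mu_l\wedge\zeta_l|^2\leq C/y_l$. Integrating along the fibers, and using $y_l\geq1$, we find
$$\|u\|^2+\|v\|^2\leq C\sum_{j,k,l\ \text{distinct}}\int_{S_R}\frac{y_l}{y_jy_k}\,(y_1\cdots y_m)^{-c}\,\lambda_{jk}.$$
Here $\alpha_j=\alpha_k=-1-c$ and $\alpha=-1-mc=-5/2$, so Lemma~\ref{int} applies.

As a scalar form, $f$ is bounded. Moreover $\beta_j\wedge\beta_k\leq C(y_jy_k)^{-2}\lambda_{jk}$ on $S_R$. Hence
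$$\|f\|^2\leq C\sum_{j<k}\int_{S_R}\frac{(y_1\cdots y_m)^{c}}{y_j^2y_k^2}\,\lambda_{jk}.$$
Now $\alpha_j=\alpha_k=c-2<-1$ and $\alpha=mc-4=-5/2$, so Lemma~\ref{int} applies again.
\end{proof}

\subsection{End of the proof of (a)}\label{sec:end}

Lemmas~\ref{uv}, \ref{pair} and~\ref{L2} give \eqref{counter} when $p=q=n-2$. For arbitrary $p,q\leq n-2$, carry out the construction with $m=r+2$. Let $T$ be a product of $d=(n-p-2)+(n-q-2)$ elliptic curves, with flat coordinates $\nu_1,\dots,\nu_d$ and metric $\om_T=i\sum d\nu_j\wedge d\bar\nu_j$. Put
$$\phi=d\nu_1\wedge\dots\wedge d\nu_{n-p-2}\wedge d\bar\nu_{n-p-1}\wedge\dots\wedge d\bar\nu_d.$$
Then $\om_T\wedge\phi=0$ and $\int_T\phi\wedge\bar\phi\neq0$. The manifold $X\times T$ has dimension $r+4+d=n$, and $f\wedge\bar\phi$ has bidegree $(p,q)$. The forms $f\wedge\bar\phi$, $u\wedge\phi$ and $v\wedge\phi$ satisfy \eqref{counter} for the product metric. This proves (a).

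By Proposition~\ref{std}(c), $u$ is not a limit of exact forms, although $\om\wedge u$, and hence $\om^r\wedge u$, is exact.

\subsection{Minimal primitives}

We turn to (b). Let $(X,\om)$ be any complete K\"ahler manifold with $L$ satisfying \eqref{curv}, and fix a $D''$-closed $L$-valued $L^2$ form $f$ of bidegree $(p,q)$. For $s\geq0$, let ${\mathcal A}_s$ be the set of pairs $(u,v)$ of $L^{-1}$-valued $L^2$ forms, of bidegrees $(n-p,n-q)$ and $(q,p-1)$, such that
$$D''u=0,\qquad D''v=\om_s^r\wedge u,\qquad\int_Xu\wedge f=1.$$
Set $N(s)=\inf_{{\mathcal A}_s}\|v\|_s^2$. Below, $C$ denotes constants depending only on $n$ and $C_0$.

\begin{lemma}\label{mini}
If ${\mathcal A}_s$ is not empty, then $N(s)$ is attained by a smooth pair $(u,v)$ which satisfies, with respect to $\om_s$,
$$\om_s\wedge v=0,\quad\delta''v=0,\quad D'v=0,\quad\Lambda u=0,\quad\|u\|+\|D'u\|\leq C\|v\|.$$
\end{lemma}

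\begin{proof}
We drop the index $s$. The second components of the pairs in $\mathcal A$ form an affine subspace of $L^2$. Let $v$ be the element of least norm in its closure. For smooth compactly supported forms $w$ of the appropriate bidegrees, $\mathcal A$ is stable under translation by $(0,D''w)$ and by $(D''w,\om^r\wedge w)$. Hence $\delta''v=0$, and $v$ is orthogonal to the multiples of $\om^r$, which means that $\om\wedge v=0$. The relation $[\delta'',\om]=iD'$ then gives $D'v=0$.

Define a current $u$ by $\om^r\wedge u=D''v$. It is a weak limit of $D''$-closed forms, so $D''u=0$. It is primitive, because $\om^{r+1}\wedge u=D''(\om\wedge v)=0$. Moreover
$$\om^r\wedge D'u=D'D''v=i\theta\wedge v.$$
In degree $n-r+1$ the operators $\Lambda$ and $\om^r\wedge\cdot$ have the same kernel, so $\Lambda=P\circ(\om^r\wedge\cdot)$ for a universal bundle map $P$. Since $i\delta''u=\Lambda D'u$, we arrive at
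\begin{equation}\label{ell}
(D''+\delta'')v=\om^r\wedge u,\qquad(D''+\delta'')u=P(\theta\wedge v).
\end{equation}
By elliptic regularity, $u$ and $v$ are smooth.

Let $\rho$ be a smooth compactly supported function with $0\leq\rho\leq1$ and $|d\rho|\leq1$. By \eqref{ell} and Proposition~\ref{std}(b) applied to $\rho^2u$,
$$\|\delta''(\rho^2u)\|+\|D'(\rho^2u)\|\leq C(\|v\|+\|\rho u\|).$$
Using $[\delta'',\om]=iD'$ once more, we deduce
$$\|\rho u\|^2\leq\|\rho\,\om^r\wedge u\|^2=\bigl\la v,\delta''(\om^r\wedge\rho^2u)\bigr\ra\leq C\|v\|\,(\|v\|+\|\rho u\|).$$
By completeness we may let $\rho$ tend to $1$. This gives $\|u\|\leq C\|v\|$, and then $\|D'u\|\leq C\|v\|$.

It remains to see that $\int_Xu\wedge f=1$. Write the harmonic projection of $f$ as $\om^r\wedge F$. By Lemma~\ref{harm}, $F$ and $D''F$ are $L^2$. For every $L^2$ pair $(u',v')$ with $D''u'=0$ and $D''v'=\om^r\wedge u'$, Proposition~\ref{std}(c) gives
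$$\int_Xu'\wedge f=\int_XD''v'\wedge F=(-1)^{n+r}\int_Xv'\wedge D''F.$$
The last expression is continuous in $v'$ and equals $1$ on $\mathcal A$. So it equals $1$ at $v$.
\end{proof}

\subsection{A monotonicity formula, and proof of (b)}

\begin{prop}\label{mono}
Let $u,v$ be as in the qualitative problem, in any bidegree, and let $f\neq0$ be a $D''$-closed $L$-valued $L^2$ form of bidegree $(p,q)$. If $\int_Xu\wedge f=1$, then
$$\int_0^{+\infty}\frac{ds}{\|f\|_s^2}\leq\frac{\|v\|^2}{r+1}.$$
\end{prop}

\begin{proof}
By assumption ${\mathcal A}_0$ is not empty and $N(0)\leq\|v\|^2$. From now on, $(u,v)$ denotes the minimizer given by Lemma~\ref{mini} at some $s$ for which ${\mathcal A}_s$ is not empty. For $s'\geq0$ write
$$\om_{s'}^r-\om_s^r=\theta\wedge Q,\qquad Q=(s'-s)\sum_{j=0}^{r-1}\om_{s'}^j\wedge\om_s^{r-1-j}.$$
Since $D''D'u=i\theta\wedge u$, the pair $(u,\,v-iQ\wedge D'u)$ belongs to ${\mathcal A}_{s'}$. In particular all the sets ${\mathcal A}_{s'}$ are nonempty. For $|s'-s|\leq1$, Lemmas~\ref{var} and~\ref{mini} give
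\begin{equation}\label{taylor}
N(s')\leq N(s)+(s'-s)\,G+C(s'-s)^2N(s),
\end{equation}
where, with all operators and norms taken with respect to $\om_s$,
$$G=\la Av,v\ra+2r\,{\rm Re}\,\la-iD'w,v\ra,\qquad w=\om_s^{r-1}\wedge u.$$
We have $|G|\leq CN(s)$. Exchanging $s$ and $s'$ in \eqref{taylor} shows that $N$ is locally Lipschitz, and $N'(s)\leq G$ wherever the derivative exists.

We now estimate $G$. By \eqref{sl2}, $\Lambda(\om_s\wedge w)=rw$. Hence $w$ is orthogonal to the kernel of $\om_s\wedge\cdot$, and
$$\|D''v\|^2=\|\om_s\wedge w\|^2=r\|w\|^2.$$
From $[\delta',\om_s]=-iD''$ and $\om_s\wedge v=0$ we get $\om_s\wedge\delta'v=iD''v=i\,\om_s\wedge w$. So $\delta'v-iw$ is killed by $\om_s$, and it is therefore orthogonal to $w$. Thus
$$\|\delta'v\|^2\geq\|w\|^2,\qquad\la-iD'w,v\ra=\la-iw,\delta'v\ra=\la-iw,iw\ra=-\|w\|^2.$$
Since $\delta''v=0$ and $D'v=0$, Proposition~\ref{std}(b) gives
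$$\la Av,v\ra=\|D''v\|^2-\|\delta'v\|^2\leq(r-1)\|w\|^2.$$
Altogether $G\leq-(r+1)\|w\|^2$. Finally $\|w\|\geq\|u\|$ by \eqref{sl2}, and $\|u\|_s\|f\|_s\geq1$ because $\int_Xu\wedge f=1$. We conclude that
$$N'(s)\leq-\frac{r+1}{\|f\|_s^2}$$
for almost every $s$. The proposition follows by integration, since $N\geq0$.
\end{proof}

Suppose that $\max(p,q)\geq n-1$, and that a form $u$ as in the qualitative problem is not a limit of exact forms. By Proposition~\ref{std}(c) there is a $D''$-closed $L^2$ form $f$ with $\int_Xu\wedge f=1$. By Lemma~\ref{var}, $\|f\|_s^2\leq(1+C_0s)\|f\|^2$, so the integral in Proposition~\ref{mono} diverges. This contradiction proves (b).

\subsection{Failure of the estimate, and proof of (c)}

We begin with $n=3$ and $p=q=2$. Let $X=\PP^1\times\PP^2$, and let $L$ be the pull-back of ${\mathcal O}_{\PP^1}(1)$ with its Fubini--Study metric. Let $\beta_0$ and $\Omega_0$ be the Fubini--Study forms of the two factors. Fix a nonzero section $e$ of ${\mathcal O}_{\PP^1}(1)$. Since $e$ has a zero, for each $\epsilon>0$ there is a K\"ahler form $\beta=\beta_0+i\,d'd''\varphi$ on $\PP^1$ with $\int_{\PP^1}|e|^2\beta<\epsilon$. We shall glue $\beta$ to $\beta_0$ along a long neck in $\PP^2$.

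Put $\rho=\log|z|^2$ on $\C^2\subset\PP^2$, so that $\Omega_0=i\,d'd''\log(1+\exp\rho)$. Choose a smooth convex function $\psi$ with $\psi'=0$ on $(-\infty,-4]$, $\psi'=1$ on $[-1,+\infty)$, and $\psi',\psi''>0$ on $[-3,-2]$. Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,+\infty)$. For $\ell\geq1$, the form
$$\Omega_\ell=\Omega_0+i\,d'd''\Bigl(\log\bigl(1+\exp(\rho+5\ell)\bigr)+\ell\,\psi(\rho/\ell)\Bigr)$$
extends to a K\"ahler form on $\PP^2$ in the class of $3\Omega_0$. Set
$$\om_\ell=\beta_0+\Omega_\ell+i\,d'd''\bigl(\chi(\rho/\ell)\,\varphi\bigr).$$
Outside the neck $\{-3\ell\leq\rho\leq-2\ell\}$, this is a product K\"ahler form. On the neck, $\Omega_\ell$ dominates a fixed multiple of $\ell^{-1}i\,d'\rho\wedge d''\rho+i\,d'd''\rho$. The terms containing derivatives of $\chi$ therefore have size $O(\ell^{-1/2})$ with respect to $(1-\chi)\beta_0+\chi\beta+\Omega_\ell$. So $\om_\ell$ is K\"ahler for large $\ell$, and its class depends neither on $\ell$ nor on $\beta$. As $\ell\to+\infty$:
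\begin{enumerate}[(i)]
\item on $\{\rho\leq-5\ell\}$, in the dilated coordinate $\exp(5\ell/2)\,z$, the metric $\om_\ell$ converges uniformly to $\beta+\Omega_0$ on the product of $\PP^1$ with the unit ball;
\item on the complement of $\{\rho<0\}$, it converges uniformly to $\beta_0+\Omega_0+2i\,d'd''\rho$, which does not involve $\beta$.
\end{enumerate}

Fix a $(2,2)$-form of integral $1$ with compact support in the unit ball. Let $V_\ell$ be its pull-back by the dilation in (i), and put $f=e\,V_\ell$. Then $D''f=0$, and by (i) we have $\|f\|^2\leq C_1\epsilon$ for large $\ell$, with $C_1$ independent of $\epsilon$.

Fix an ${\mathcal O}(-1)$-valued $(1,1)$-form $u$ on $\PP^1$ with $\int_{\PP^1}e\,u=1$. Fix also a closed $(1,1)$-form $\Omega$ on $\PP^2$, in the class of $3\Omega_0$, which vanishes on $\{\rho<0\}$. Then $\om_\ell\wedge u$ is $D''$-cohomologous to $\Omega\wedge u$. By (ii), $\|\Omega\wedge u\|\leq C_2$ for large $\ell$, with $C_2$ independent of $\epsilon$. If $D''F=0$ and $[\om_\ell\wedge F]=[f]$, then
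$$1=\int_Xu\wedge f=\int_X\Omega\wedge u\wedge F\leq C_2\|F\|.$$
Since $\epsilon$ is arbitrary, this proves (c) in the present case.

For general $p,q\leq n-1$, take the product with $T$, a product of $n-3$ elliptic curves. Let $\phi=d\nu_J\wedge d\bar\nu_K$, where $J$ and $K$ are disjoint, $|J|=n-p-1$ and $|K|=n-q-1$. Let $\phi'$ be a constant form of the complementary bidegree with $\int_T\phi\wedge\phi'=1$. Exactly $r-1$ indices lie outside $J\cup K$, so $\om_T^r\wedge\phi=0$. Hence
$$(\om_\ell+\om_T)^r\wedge u\wedge\phi=Q\wedge\om_\ell\wedge u\wedge\phi,$$
where $Q$ is a polynomial in $\om_\ell$ and $\om_T$ whose pointwise norm is bounded in terms of $n$. This form is cohomologous to $Q\wedge\Omega\wedge u\wedge\phi$, whose norm is bounded independently of $\epsilon$ for large $\ell$. The argument above, applied to the $(p,q)$-form $f\wedge\phi'$, completes the proof of Theorem~\ref{main}.\qed

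\end{document}
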